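# Couplings farthest from independence: all dimensions, and a question of Mordant and Segers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wasserstein dependence coefficients are normalized by the largest distance between a coupling and the product of its marginals. We compute this maximum for $d$-dimensional copulas, for every $d$, and find all maximizers. The result extends to every symmetric log-concave marginal. We also answer the question of Mordant and Segers whether, for Gaussian random vectors, a jointly Gaussian coupling attains the maximum. It does for isotropic marginals of equal dimension. In general it does not, and the two maxima can differ by an arbitrarily large factor.

## 1. Introduction

All laws have finite second moments, and $W_2$ is the quadratic Wasserstein distance for the Euclidean norm. Write $\Gamma(\mu_1,\dots,\mu_d)$ for the set of couplings, and $\Gamma_d(\mu)$ when all $\mu_k=\mu$. Mordant and Segers [7] and De Keyser and Gijbels [5] normalize dependence coefficients by
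$$\max_{\pi\in\Gamma(\mu_1,\dots,\mu_d)}W_2^2(\pi,\mu_1\otimes\dots\otimes\mu_d),\tag{1}$$
or by its analogue for another product reference measure.

### Previous results

- Catalano and Lavenant [4, Remark 3] conjectured that, for two uniform marginals, the monotone and antimonotone couplings attain (1). Ansari [1] proved this, with value $1/10$ and no other maximizers.
- Schrott [10] found the maximizers of $W_2(\pi,\nu^{\otimes d})$ over $\Gamma_d(\mu)$ for every law $\mu$ on $\mathbb R$, when $\nu$ is standard Gaussian. His proof uses Gaussian integration by parts and Gaussian isoperimetry.
- For two Gaussian vectors, Mordant and Segers [7] computed the maximum over *jointly Gaussian* couplings. They left open whether arbitrary couplings can do better (see also [10, §1.1]). Schrott's theorem settles this for standard scalar marginals.

To my knowledge, (1) was unknown for copulas in every dimension $d\ge3$, and the question of Mordant and Segers was open for vectors.

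### New results

Let $Q_\mu$ denote the quantile function of $\mu$.

**Theorem 1.** Let $\nu$ have an even log-concave density on $\mathbb R$, let $\mu$ be any law on $\mathbb R$, and let $d\ge2$. Then
$$\max_{\pi\in\Gamma_d(\mu)}W_2^2(\pi,\nu^{\otimes d})=d\int x^2\,d\mu+d\int y^2\,d\nu-2\int_0^1Q_\mu Q_{\nu^{*d}}\,du .$$
Let $Z\sim\mu$ have mean $\bar z$. If $\mu$ is not symmetric about $\bar z$, the only maximizer is the law of $(Z,\dots,Z)$. If it is symmetric, the maximizers are exactly the laws of $(\bar z+\varepsilon_k(Z-\bar z))_{k\le d}$ with $\varepsilon\in\{-1,1\}^d$.

This contains the extremal theorems of both [1] and [10]. With $\mu=\nu$ it solves (1) for, among others, logistic, Laplace and uniform marginals.

**Corollary 2.** Let $\Pi_d$ be the uniform law on $[0,1]^d$. Every $d$-dimensional copula measure $C$ satisfies
$$W_2^2(C,\Pi_d)\le w_d:=\frac d6-\frac1{(2d+1)!}\sum_{j=0}^{d-1}(-1)^j\binom{2d}{j}(d-j)^{2d+1}.$$
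Equality holds exactly for the uniform laws on the $2^{d-1}$ main diagonals of the cube. In particular, $w_2=\frac1{10}$, $w_3=\frac{181}{840}$ and $w_4=\frac{1537}{4536}$.

Some assumption on the marginal is necessary.

**Proposition 3.** There is a law $\mu$ on four points of $\mathbb R$ for which neither the monotone nor the antimonotone coupling maximizes $W_2(\pi,\mu\otimes\mu)$ over $\Gamma_2(\mu)$.

The next theorem answers the question of Mordant and Segers.

**Theorem 4.**

(a) Let $\mu_k=N(0,a_kI_m)$ with $a_k>0$, for $k=1,\dots,d$. Then (1) equals
$$2m\Big(\sum_k a_k-\big(\textstyle\sum_k a_k^2\big)^{1/2}\Big).$$
The maximizers are exactly the laws of $(\sqrt{a_k}\,O_kZ)_{k\le d}$, where $Z\sim N(0,I_m)$ and the $O_k$ are orthogonal matrices.

(b) Let $\mu_1=N(0,I_p)$ and $\mu_2=N(0,\lambda I_q)$ with $p>q$ and $\lambda>0$. Every jointly Gaussian coupling satisfies $W_2^2(\pi,\mu_1\otimes\mu_2)\le2q$, whereas (1) tends to $2p$ as $\lambda\to\infty$.

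(c) For $p=2$, $q=1$ and every $\lambda\ge100$, an explicit coupling has $W_2^2(\pi,\mu_1\otimes\mu_2)>2.18$. It therefore beats every Gaussian coupling.

Thus, for marginals $N(0,aI_p)$ and $N(0,bI_q)$, Gaussian couplings attain (1) for all $a,b>0$ if and only if $p=q$.

### Method

We use two classical tools that Rockel [9] also used for Blest's rank correlation. He writes the functional as a mixed moment of a coupling and applies the rearrangement inequality level set by level set, keeping its equality case. Where rearrangement does not suffice, he uses explicit Kantorovich potentials.

Problem (1) is a max–min problem, so one rearrangement is not enough. We rearrange one coordinate at a time, conditionally on the reference coordinates already drawn. For two uniform marginals this is Ansari's coupling [1], and Lemma 6 below extends his convex-order inequality for Lipschitz functions. The new point is that the comparison holds for all convolution powers of a symmetric log-concave law, in a form that closes an induction on the dimension.

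## 2. Rearrangement

For laws $\alpha,\beta$ on $\mathbb R^n$, let $\mathrm{MC}(\alpha,\beta)$ be the maximum of $E\langle X,Y\rangle$ over couplings $X\sim\alpha$, $Y\sim\beta$. Then
$$W_2^2(\alpha,\beta)=\int|x|^2d\alpha+\int|y|^2d\beta-2\,\mathrm{MC}(\alpha,\beta).\tag{2}$$
The marginals fix the second moments, so maximizing $W_2$ means minimizing $\mathrm{MC}$.

The following is the level-set step of [9, Lemma 2.3].

**Lemma 5.** Let $V$ be integrable with an atomless law, let $A$ be a random variable in $[0,1]$, and let $q\in\mathbb R$ satisfy $P(V>q)=EA$. Then $E[VA]\le E[V\mathbf 1_{V>q}]$, with equality if and only if $A=\mathbf 1_{V>q}$ a.s.

*Proof.* The difference of the two sides is $E[(V-q)(A-\mathbf 1_{V>q})]$. The integrand is nonpositive, and $P(V=q)=0$. ∎

Until the end of Section 4, fix $\nu$ as in Theorem 1. Its density is positive on an interval $(-b,b)$, with $0<b\le\infty$, and vanishes a.e. outside it. Let $S_n$ be a sum of $n$ independent variables with law $\nu$, with distribution function $F_n$ and quantile function $Q_n$. Convolution preserves log-concavity, so $S_n$ has an even log-concave density, positive on $(-nb,nb)$. By exchangeability, each summand has conditional mean $S_n/n$ given $S_n$.

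Define
$$h_n(p)=\frac1n\int_{1-p}^1Q_n(u)\,du,\qquad J_n(\mu)=\int_{\mathbb R}h_n\big(\mu((t,\infty))\big)\,dt .$$
The function $h_n$ is continuous, nonnegative and strictly concave on $[0,1]$, and it vanishes at $0$ and $1$. Moreover,
$$h_n\big(P(S_n>x)\big)=\tfrac1nE[S_n\mathbf 1_{S_n>x}]\qquad(x\in\mathbb R).\tag{3}$$
Since $S_n$ is centred, $E[XS_n]=\int_{\mathbb R}E[S_n\mathbf 1_{X>t}]\,dt$ for every coupling with $X\sim\mu$. Applying Lemma 5 for each $t$ gives
$$\mathrm{MC}(\mu,\nu^{*n})=nJ_n(\mu)=\int_0^1Q_\mu Q_n\,du,\tag{4}$$
and the maximum is attained by $X=Q_\mu(F_n(S_n))$.

## 3. Revealing one summand

Among events of given probability that depend on a sum, the tail events are those about which one summand reveals most. The next lemma makes this precise.

**Lemma 6.** Let $n\ge2$, let $Y\sim\nu$ and $R\sim\nu^{*(n-1)}$ be independent, and put $S=Y+R$. Let $a:\mathbb R\to[0,1]$ be Borel, and put $f(y)=E\,a(y+R)$ and $p=E\,a(S)$. Then
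$$E\,h_{n-1}(f(Y))\ge h_n(p).\tag{5}$$
Suppose that $0<p<1$ and that equality holds. Then $a(S)=\mathbf 1_{\varepsilon S>q}$ a.s. for some $\varepsilon\in\{-1,1\}$, where $q=Q_n(1-p)$.

*Proof.* The cases $p\in\{0,1\}$ are trivial, so assume $0<p<1$. Let $g$ and $G$ be the density and distribution function of $R$, and let $B=(n-1)b$. Put
$$f_*(y)=P(y+R>q)=G(y-q).$$
Then $Ef_*(Y)=p=Ef(Y)$. By (3) and exchangeability,
$$E\,h_{n-1}(f_*(Y))=\tfrac1{n-1}E[R\,\mathbf 1_{S>q}]=\tfrac1nE[S\,\mathbf 1_{S>q}]=h_n(p).\tag{6}$$

The map $G:[-B,B]\to[0,1]$ is a homeomorphism. Set $L=G^{-1}\circ f$. This function is real-valued, because if $B=\infty$ then $g>0$ everywhere and hence $0<f<1$.

*Step 1: $L$ is 1-Lipschitz.* Fix $y\in\mathbb R$ and $\delta>0$. Put $g_0=g(\cdot-y)$, $g_1=g(\cdot-y-\delta)$ and $c=y-L(y)$. Then $\int_c^\infty g_0=f(y)=\int ag_0$. We claim that
$$f(y+\delta)=\int ag_1\le\int_c^\infty g_1=G(L(y)+\delta).\tag{7}$$

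If $f(y)=1$, the right side is $1$. If $f(y)=0$, then $c=y+B$ and $a=0$ a.e. on $(y-B,c)$, while $g_1=0$ a.e. to the left of $y-B$. This gives (7).

Otherwise $c\in(y-B,y+B)$, and we use the Neyman–Pearson argument. By log-concavity, $g_1/g_0$ is nondecreasing on this interval. Let $\kappa=g_1(c)/g_0(c)$. Then $g_1\le\kappa g_0$ a.e. on $(-\infty,c)$ and $g_1\ge\kappa g_0$ a.e. on $(c,\infty)$. Hence
$$\int(a-\mathbf 1_{(c,\infty)})(g_1-\kappa g_0)\le0,$$
which is (7).

Thus $L(y+\delta)\le L(y)+\delta$. Since $g$ is even, the same argument for $a(-\,\cdot)$ gives $L(y-\delta)\le L(y)+\delta$.

*Step 2: the inequality.* Half-lines are isoperimetric for symmetric log-concave laws on the line [3, Proposition 2.1]. In particular, for every closed set $A$, every $x\in\mathbb R$ and every $r>0$,
$$\nu(A)>F_1(x)\quad\Longrightarrow\quad\nu(A+[-r,r])\ge F_1(x+r).\tag{8}$$
For $v\in(0,1)$ let
$$D(v)=P(f(Y)\le v)-P(f_*(Y)\le v).$$
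The two means agree, so $\int_0^1D=0$. For $|t|<B$ we have
$$D(G(t))=\nu(L\le t)-F_1(t+q).$$
By Step 1, $\{L\le t\}+[-r,r]\subset\{L\le t+r\}$. So (8) shows that $D(v)>0$ implies $D(v')\ge0$ for all $v'>v$.

Consequently, either $D=0$ a.e., or there is $v_0\in(0,1)$ with $D\le0$ on $(0,v_0)$ and $D\ge0$ on $(v_0,1)$. If $D$ is not a.e. zero, then with $h=h_{n-1}$,
$$Eh(f(Y))-Eh(f_*(Y))=-\int_0^1h'D=\int_0^1\big(h'(v_0)-h'(v)\big)D(v)\,dv>0,$$
because $h'$ is strictly decreasing. Together with (6), this proves (5). It also shows that equality forces $f(Y)$ and $f_*(Y)$ to have the same law.

*Step 3: equality.* Let $[x]$ denote $x$ truncated to $[-B,B]$. Under equality, $L(Y)$ has the law of $[Y-q]$. We show that, for some sign $\varepsilon$,
$$L(y)=[\varepsilon y-q]\qquad\text{for }|y|<b.\tag{9}$$

Suppose $b=\infty$, and let $Y'$ be an independent copy of $Y$. Then $E(L(Y)-L(Y'))^2=E(Y-Y')^2$. Since $L$ is 1-Lipschitz, it must be an isometry of $\mathbb R$. As $EL(Y)=-q$, (9) follows.

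Suppose $b<\infty$. The hypothesis on the law of $L(Y)$ and the conclusion (9) are both invariant under $(L,q)\mapsto(-L,-q)$, so assume $q\ge0$. Since $q<nb$, we have $-B<b-q\le B$. The maximum of $L$ on $[-b,b]$ is therefore $b-q$, attained at some point $y_0$. For small $r>0$,
$$\nu\big((y_0-r,y_0+r)\big)\le\nu(L>b-q-r)=\nu\big((b-r,b)\big).$$
The density of $\nu$ is even and nonincreasing on $[0,b)$. If $|y_0|<b$, the left side would be at least twice the positive right side for small $r$, which is impossible. So $y_0=\varepsilon b$ for a sign $\varepsilon$.

The Lipschitz bound now gives $L(y)\ge[\varepsilon y-q]$ on $[-b,b]$. Both sides are continuous and have the same $\nu$-mean, so (9) holds.

Finally, (9) says that $E[a(S)\mid Y]=P(\varepsilon S>q\mid Y)$. Multiply by $\varepsilon Y$, take expectations and use $E[Y\mid S]=S/n$. This gives
$$E[\varepsilon S\,a(S)]=E[\varepsilon S\,\mathbf 1_{\varepsilon S>q}].$$
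The equality case of Lemma 5 finishes the proof. ∎

## 4. Proof of Theorem 1

The induction requires a statement for unequal marginals.

**Proposition 7.** For every $n\ge1$, all laws $\mu_1,\dots,\mu_n$ on $\mathbb R$ and every $\pi\in\Gamma(\mu_1,\dots,\mu_n)$,
$$\mathrm{MC}(\pi,\nu^{\otimes n})\ge\sum_{k=1}^nJ_n(\mu_k).$$

*Proof.* The case $n=1$ is (4). Let $n\ge2$ and $X\sim\pi$. On an enlarged probability space, choose $T\sim\nu^{*n}$ with $X_1=Q_{\mu_1}(F_n(T))$.

Given $(X,T)$, draw $Y_1$ from the conditional law of the first summand of $S_n$ given $S_n=T$. Then $Y_1\sim\nu$ and $R:=T-Y_1\sim\nu^{*(n-1)}$ are independent. Also, $Y_1$ and $X$ are conditionally independent given $T$. By (4),
$$E[X_1Y_1]=\tfrac1nE[X_1T]=J_n(\mu_1).$$

Given $Y_1=y$, couple the conditional law of $(X_2,\dots,X_n)$ optimally with a vector $(Y_2,\dots,Y_n)\sim\nu^{\otimes(n-1)}$. These couplings can be chosen measurably in $y$ [12, Corollary 5.22]. The conditional law of $(Y_2,\dots,Y_n)$ does not depend on $y$, so $(Y_1,\dots,Y_n)\sim\nu^{\otimes n}$. The induction hypothesis, applied conditionally on $Y_1$, and Tonelli's theorem give
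$$\mathrm{MC}(\pi,\nu^{\otimes n})\ge J_n(\mu_1)+\sum_{k=2}^n\int_{\mathbb R}E\,h_{n-1}\big(P(X_k>t\mid Y_1)\big)\,dt.\tag{10}$$

Write $a_{k,t}(T)=P(X_k>t\mid T)$. By conditional independence,
$$P(X_k>t\mid Y_1=y)=E\,a_{k,t}(y+R).$$
By Lemma 6, the integrand in (10) is at least $h_n(P(X_k>t))$. Integrating over $t$ completes the induction. ∎

**Proof of Theorem 1.** By Proposition 7, $\mathrm{MC}(\pi,\nu^{\otimes d})\ge dJ_d(\mu)$ on $\Gamma_d(\mu)$. For the diagonal coupling we have $\langle X,Y\rangle=Z\sum_kY_k$, so (4) gives equality. With (2), this proves the formula for the maximum.

If $\mu$ is symmetric, the simultaneous reflections $x_k\mapsto2\bar z-x_k$ and $y_k\mapsto-y_k$ preserve $\Gamma_d(\mu)$, $\nu^{\otimes d}$ and $E\langle X,Y\rangle$. So all signed diagonals are maximizers.

Conversely, let $\pi$ be a maximizer. We may assume that $\mu$ is not a point mass. Use the construction in Proposition 7 with $n=d$, and put
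$$p_t=\mu((t,\infty)),\qquad q_t=Q_d(1-p_t),\qquad\alpha=Q_\mu\circ F_d .$$
Fix $k\ge2$. For almost every $t$ with $0<p_t<1$, equality holds in Lemma 6 for $a_{k,t}$. Thus $P(X_k>t\mid T)$ is an indicator, and
$$\{X_k>t\}=\{\varepsilon_{k,t}T>q_t\}\quad\text{a.s.}$$
for some sign $\varepsilon_{k,t}$.

The events on the left are nested in $t$. An upper tail and a lower tail of $T$, both with probability in $(0,1)$, are never nested up to null sets. So the sign does not depend on $t$; call it $\varepsilon_k$. Hence $\mathbf 1_{X_k>t}=\mathbf 1_{\alpha(\varepsilon_kT)>t}$ a.s. for almost every $t$. Integrating over $t$ gives
$$X_k=\alpha(\varepsilon_kT)\quad\text{a.s. for all }k,\qquad\varepsilon_1:=1.$$
If all signs are $+1$, then $\pi$ is the diagonal coupling.

Suppose $\varepsilon_k=-1$ for some $k$. We show that $\mu$ is symmetric, using symmetry of the Hessian as in [10]. The map
$$\Psi_j(y)=\alpha(\varepsilon_j\langle\varepsilon,y\rangle),\qquad j=1,\dots,d,$$
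pushes $\nu^{\otimes d}$ to $\pi$. Since $\nu$ is symmetric, $\int y_j\Psi_j\,d\nu^{\otimes d}=J_d(\mu)$ for every $j$. As $\mathrm{MC}(\pi,\nu^{\otimes d})=dJ_d(\mu)$, the map $\Psi$ is optimal. By Brenier's theorem [12, Theorem 9.4], it agrees a.e. on $(-b,b)^d$ with the gradient of a convex function.

In the sense of distributions we therefore have
$$\partial_1\Psi_k=\partial_k\Psi_1=-\partial_1\Psi_1 .$$
Hence $\alpha(s)+\alpha(-s)$ is a.e. constant on $(-db,db)$, and taking means shows that the constant is $2\bar z$. So $\mu$ is symmetric and $\pi$ is a signed diagonal. ∎

**Proof of Corollary 2.** Translate the cube and take $\mu=\nu$ uniform on $[-\frac12,\frac12]$. Let $S_d'$ be an independent copy of $S_d$. The maximum in Theorem 1 is
$$\frac d6-E\big[S_d\,(2F_d(S_d)-1)\big]=\frac d6-\frac12E|S_d-S_d'|=\frac d6-E(d-U)_+,$$
where $U$ is a sum of $2d$ independent uniform variables on $[0,1]$. Now $E(d-U)_+=\int_0^dP(U\le x)\,dx$, and
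$$P(U\le x)=\frac1{(2d)!}\sum_j(-1)^j\binom{2d}j(x-j)_+^{2d}.$$
Integrating gives $w_d$. ∎

## 5. Proof of Proposition 3

Start with $\mu=\frac12\delta_0+\frac14\delta_4+\frac14\delta_5$, and let $Y\sim\mu\otimes\mu$. The sum $Y_1+Y_2$ takes the values $0,4,5,8,9,10$ with probabilities $\frac1{16}(4,4,4,1,2,1)$. By one-dimensional rearrangement, the monotone coupling $\pi^+$ has
$$\mathrm{MC}(\pi^+,\mu\otimes\mu)=\tfrac1{16}\big(5(8+2\cdot9+10)+4\cdot4\cdot5\big)=\tfrac{260}{16}.$$

The antimonotone coupling $\pi^-$ is uniform on $(0,5),(0,4),(4,0),(5,0)$. For $X\sim\pi^-$ we have $\langle X,Y\rangle\le\max(X_1,X_2)\max(Y_1,Y_2)$. The second maximum takes the values $0,4,5$ with probabilities $\frac1{16}(4,5,7)$. Rearrangement gives
$$\mathrm{MC}(\pi^-,\mu\otimes\mu)\le\tfrac1{16}(7\cdot25+20+4\cdot16)=\tfrac{259}{16}.$$

Now let $\mu_\eta=(1-\eta)\mu+\eta\delta_K$, where $K=\sqrt{20/\eta}$ and $\eta\downarrow0$. We estimate $\mathrm{MC}(\cdot,\mu_\eta\otimes\mu_\eta)$ for three couplings in $\Gamma_2(\mu_\eta)$.

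*The monotone coupling.* Its value is $\int_0^1Q_{\mu_\eta}Q_{\mu_\eta*\mu_\eta}$. The interval $(1-\eta,1)$ contributes at least $\eta K^2=20$. Since $\mu_\eta$ stochastically dominates $\mu$, the rest contributes at least $\frac{260}{16}-50\eta$.

*The antimonotone coupling.* It has mass $\eta$ at each of $(K,0)$ and $(0,K)$. Match the sets $\{y_1=K\ne y_2\}$ and $\{y_2=K\ne y_1\}$ to these two points. All coordinates are nonnegative, so the value is at least $2\eta(1-\eta)K^2=40(1-\eta)$.

*The coupling $(1-\eta)\pi^-+\eta\delta_{(K,K)}$.* Consider any coupling of $X$ with this law and $Y\sim\mu_\eta\otimes\mu_\eta$. Write $X=X^\circ+K\xi$ and $Y=Y^\circ+K\zeta$, where $\xi,\zeta\in\{0,1\}^2$ mark the coordinates equal to $K$.

The vectors $X^\circ,Y^\circ$ are uniformly bounded, and their laws are within $O(\eta)$ of $\pi^-$ and $\mu\otimes\mu$ in total variation. The cross terms in $E\langle X,Y\rangle$ are $O(\eta K)=o(1)$. Also $E\langle\xi,\zeta\rangle\le\eta+\eta^2$, because $\xi_1=\xi_2$ and $\zeta_1+\zeta_2\le1+\zeta_1\zeta_2$. So the value is at most $20+\frac{259}{16}+o(1)$.

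For small $\eta$, the third value is strictly below the other two. By (2), the third coupling is strictly farther from independence. ∎

## 6. Proof of Theorem 4

Let $\gamma_m=N(0,I_m)$. Write $H$ for differential entropy and $I(\cdot\,;\cdot)$ for mutual information.

### Part (a)

We again couple one block at a time, with entropy in place of Lemma 6. Talagrand's inequality [11] states that $W_2^2(\beta,\gamma_m)\le2\,\mathrm{KL}(\beta\,\|\,\gamma_m)$. Equality holds exactly for translates of $\gamma_m$ (see, e.g., [6]). Applying it to the image of $\beta$ under $x\mapsto cx$, with $c>0$, gives
$$c\,\mathrm{MC}(\beta,\gamma_m)\ge m+m\log c+H(\beta)-H(\gamma_m).\tag{11}$$
Equality holds only if $\beta$ is a translate of $N(0,c^{-2}I_m)$. A related combination of this inequality with a Gaussian channel appears in [2].

Write a coupling as the law of $(\sqrt{a_k}Z_k)_{k\le d}$ with $Z_k\sim\gamma_m$. Put $\mathbf Z=(Z_1,\dots,Z_d)$ and $r_k=(a_k^2+\dots+a_d^2)^{1/2}$, with $r_{d+1}=0$. By (2), the upper bound follows once we construct independent $Y_1,\dots,Y_d\sim\gamma_m$ with
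$$\sum_ka_kE\langle Z_k,Y_k\rangle\ge mr_1.\tag{12}$$

Suppose $Y_{<k}=(Y_1,\dots,Y_{k-1})$ has been constructed. Conditionally on $Y_{<k}$, couple $Z_k$ optimally with $V_k\sim\gamma_m$. Thus $V_1=Z_1$, and $V_k$ is independent of $Y_{<k}$. Take $N_k\sim\gamma_m$ independent of everything so far, and set
$$Y_k=\frac{a_k}{r_k}V_k+\frac{r_{k+1}}{r_k}N_k .$$
Then $Y_k\sim\gamma_m$ is independent of $Y_{<k}$. For $k<d$,
$$I(\mathbf Z;Y_k\mid Y_{<k})\le H(Y_k)-H(Y_k\mid\mathbf Z,V_k,Y_{<k})=m\log\frac{r_k}{r_{k+1}}.$$
By the chain rule,
$$H(\gamma_m)-H(Z_k\mid Y_{<k})\le I(\mathbf Z;Y_{<k})\le m\log\frac{r_1}{r_k}.$$

Apply (11) with $c=r_1/r_k$ to the conditional law of $Z_k$ given $Y_{<k}$, and average. This gives $E\langle Z_k,V_k\rangle\ge mr_k/r_1$. Hence $a_kE\langle Z_k,Y_k\rangle\ge ma_k^2/r_1$, and summing over $k$ proves (12).

If $Z_k=O_kZ$ for all $k$, then for any independent standard Gaussian $Y_1,\dots,Y_d$ the left side of (12) is $E\langle Z,\sum_ka_kO_k^\top Y_k\rangle$. By Cauchy–Schwarz this is at most $mr_1$. So these couplings are maximizers.

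Conversely, for a maximizer every inequality leading to (12) is an equality. Put $\rho=a_1/r_1\in(0,1)$. Equality in (11) for $k=2$ shows that, given $Y_1$, the vector $Z_2$ has covariance $(1-\rho^2)I_m$. Therefore
$$E\big|E[Z_2\mid Y_1]\big|^2=\rho^2m .$$
Expand the centred function $u(Z_1)=E[Z_2\mid Z_1]$ into Hermite components $u_j$ of degrees $j\ge1$. Since $Y_1=\rho Z_1+\sqrt{1-\rho^2}\,N_1$, Mehler's formula gives
$$\rho^2m=\sum_{j\ge1}\rho^{2j}\|u_j\|_2^2\le\rho^2\|u\|_2^2\le\rho^2m .$$
So $u$ is linear and $Z_2=u(Z_1)$. Both vectors are standard Gaussian, so $u$ is orthogonal. Relabelling the blocks gives the same conclusion for every $Z_k$. ∎

### Part (b)

Let $(X_1,X_2)$ be a jointly Gaussian coupling. The cross-covariance has rank at most $q$. Hence there is an orthogonal splitting $X_1=(X',X'')$, of dimensions $q$ and $p-q$, with $X''$ independent of $(X',X_2)$. Replacing $X'$ by an independent copy produces the product law at cost $2q$.

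For an arbitrary coupling, replacing all of $X_1$ by an independent copy shows that (1) is at most $2p$.

The lower bound is an instance of the large-weight limit of Nies, Staudt and Munk [8]; we give a direct proof. Choose a Borel map $\Theta:\mathbb R^q\to\mathbb R^p$ that pushes $\gamma_q$ to $\gamma_p$. Let $\pi_\lambda$ be the law of $(\Theta(Z),\sqrt\lambda Z)$ with $Z\sim\gamma_q$. Couple it optimally with $(Y_1,\sqrt\lambda Y_2)\sim\mu_1\otimes\mu_2$. The cost is at most $2p$, so $\|Z-Y_2\|_2\le\sqrt{2p/\lambda}$.

Given $\eta>0$, choose a Lipschitz map within $\eta$ of $\Theta$ in $L^2(\gamma_q)$, with Lipschitz constant $K$. Then
$$\|\Theta(Z)-\Theta(Y_2)\|_2\le2\eta+K\sqrt{2p/\lambda}.$$
The vectors $\Theta(Y_2)$ and $Y_1$ are independent with law $\gamma_p$. Therefore
$$W_2(\pi_\lambda,\mu_1\otimes\mu_2)\ge\|\Theta(Z)-Y_1\|_2\ge\sqrt{2p}-2\eta-K\sqrt{2p/\lambda}.$$
Let $\lambda\to\infty$ and then $\eta\to0$. ∎

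### Part (c)

Let $\Phi$ be the standard normal distribution function, and put
$$e(z)=\big(\cos2\pi\Phi(z),\ \sin2\pi\Phi(z)\big).$$
This map is $\sqrt{2\pi}$-Lipschitz. Let $Z\sim\gamma_1$, and let $R$ be independent of $Z$ and distributed as the norm of a $\gamma_2$ vector. Then
$$\bar r:=ER=\sqrt{\pi/2},\qquad\sigma^2:=\operatorname{Var}R=2-\pi/2,\qquad ER^4=8.$$
The law $\pi_*$ of $(R\,e(Z),\sqrt\lambda Z)$ is a coupling of $\gamma_2$ and $N(0,\lambda)$. In it, the scalar variable determines the polar angle of the planar one.

For $r\ge0$, $y\in\mathbb R^2$ and $z,w\in\mathbb R$, put $\ell=\langle e(w),y\rangle$ and define the potentials
$$\varphi(r,z)=\frac{(r-\bar r)^2}{2\sigma}+\frac{\pi r^4}{2\lambda}+\frac{\lambda z^2}2,\qquad
\psi(y,w)=\bar r\ell+\frac{\sigma\ell^2}2+\frac{\pi|y|^4}{2\lambda}+\frac{\lambda w^2}2 .$$
They satisfy
$$r\langle e(z),y\rangle+\lambda zw\le\varphi(r,z)+\psi(y,w).\tag{13}$$
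Indeed, (13) follows by combining three inequalities:
$$r\langle e(z),y\rangle\le r\ell+\sqrt{2\pi}\,r|y||z-w|,$$
$$r\ell\le\bar r\ell+\frac{(r-\bar r)^2}{2\sigma}+\frac{\sigma\ell^2}2,$$
$$\sqrt{2\pi}\,r|y||z-w|-\frac\lambda2(z-w)^2\le\frac{\pi r^2|y|^2}\lambda\le\frac{\pi(r^4+|y|^4)}{2\lambda}.$$

When $(y,w)\sim\gamma_2\otimes\gamma_1$, the variable $\ell$ is standard normal. Integrating (13) against any coupling therefore gives
$$\mathrm{MC}(\pi_*,\mu_1\otimes\mu_2)\le\lambda+\sigma+8\pi/\lambda .$$
By (2), for $\lambda\ge100$,
$$W_2^2(\pi_*,\mu_1\otimes\mu_2)\ge4-2\sqrt{2-\pi/2}-\frac{16\pi}\lambda>2.18 .\qquad∎$$

**Remark 8 (equal dimensions, unit variances).** Append to $\mu_2$ independent Gaussian coordinates of total variance $\delta$. The bound for Gaussian couplings rises by at most $2\delta$, since we can resample these coordinates too. The maximum (1) does not decrease, since projections are 1-Lipschitz.

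So the answer is also negative for nonsingular marginals of equal dimension, again with an unbounded ratio. It is negative for correlation matrices as well: in (c), take for $\mu_2$ a 101-dimensional equicorrelated Gaussian law with correlation close to $1$.

**Remark 9 (standard Gaussian reference).** Mordant and Segers also use the standard Gaussian law as reference. For nonsingular $\Sigma_k$, the map $x_k\mapsto\Sigma_k^{1/2}x_k$ is a bijection from couplings of the $N(0,\Sigma_k)$ to couplings of the $N(0,\Sigma_k^2)$, and it preserves joint Gaussianity. It turns $\mathrm{MC}$ against the product of the marginals into $\mathrm{MC}$ against the standard Gaussian. Hence the positive answer in (a) and the negative answers in (b) and (c) also hold for that reference.

We have not characterized all covariance pairs for which a Gaussian coupling attains (1). In particular, the case of two equal, non-isotropic covariances is not decided here.
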